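# Universal Gröbner bases in time $\tilde O(n^{d+1})$, and the size of zero-dimensional Gröbner fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $d$, and let $I\subset\mathbb F[x_1,\dots,x_d]$ be an ideal with $\dim\mathbb F[x]/I=n$. Babson, Onn and Thomas compute a universal Gröbner basis of $I$, namely the union $\mathcal U(I)$ of all reduced Gröbner bases, in $\tilde O(n^{2d+1})$ operations. We compute a universal Gröbner basis in $\tilde O(n^{d+1})$ operations, which is optimal within a factor $\tilde O(n)$. We compute $\mathcal U(I)$ itself in $O(n^{2d-2+3/d})$ operations. The two tasks have different complexity: $\mathcal U(I)$ can have $n^{5d/4-O(\sqrt d)}$ elements. For $d=2$, the maximum number of reduced Gröbner bases is $\Theta(n\log n)$.

## 1. Introduction

Throughout, $d\ge2$ is fixed, and $I\subset\mathbb F[x_1,\dots,x_d]$ has *length* $n=\dim_{\mathbb F}\mathbb F[x]/I\ge 2$. As in [2], the input is one reduced Gröbner basis of $I$, and we count arithmetic operations. Reduced bases are marked by their leading terms. The notation $\tilde O$ hides powers of $\log n$. We put $\omega=2.38$, an admissible exponent for matrix multiplication [4].

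A *universal Gröbner basis* is a finite subset of $I$ that is a Gröbner basis for every monomial order. Any such set contains generators of all elimination ideals, which is the application motivating [2]. One example is the union $\mathcal U(I)$ of all reduced Gröbner bases. The reduced bases correspond to the *initial staircases* (exponent sets of standard monomials), whose set is denoted $\Lambda(I)$. They also correspond to the vertices of the state polyhedron $\mathcal S(I)$.

### Previous results

Babson, Onn and Thomas [2, Theorem 4.2] compute $\Lambda(I)$, $\mathcal S(I)$ and $\mathcal U(I)$ in $\tilde O(n^{2d+1})$ operations. Following Onn and Sturmfels [14], they prove $|\Lambda(I)|=O(n^{2d(d-1)/(d+1)})$. I know of no better published bounds for general ideals. Zhang and Stigler [16] refine the count for point sets over finite fields.

Two later tools bear on the running time. Fukuda, Jensen and Thomas [11] traverse the Gröbner fan cone by cone. Neiger and Schost [13] compute any one reduced basis from the multiplication matrices in $\tilde O(n^\omega)$ operations. Charging one such computation per cone, and nothing for the traversal, gives the exponent $2d(d-1)/(d+1)+\omega$. We also compare with this stronger benchmark.

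For $n$ generic points, the initial staircases are the *corner cuts* of size $n$, that is, the $n$-subsets of $\mathbb N^d$ cut off by a hyperplane [14]. Their number is $\Theta(n\log n)$ for $d=2$ [5]. In general it is $\Omega(n^{d-1}\log n)$ and $O((n\log n)^{d-1})$ [15].

### New results

**Theorem 1.** A universal Gröbner basis of $I$ with $O(n^d(\log n)^{d(d-1)})$ elements, each having at most $n+1$ terms, can be computed deterministically in $\tilde O(n^{d+1})$ operations, using only classical linear algebra. Over an infinite field, there are ideals for which every universal Gröbner basis has $\Omega(n^d\log n)$ terms in total.

**Theorem 2.** For $d\ge3$, the objects $\Lambda(I)$, $\mathcal S(I)$ and $\mathcal U(I)$ can be computed deterministically in $\tilde O(n^{\gamma_d})$ operations, where
$$\gamma_d=2d-2+\frac{3d+4\omega-9}{d(d+1)}<2d-2+\frac3d .$$
For $d=2$ they can be computed in $\tilde O(n^3)$ operations, and all steps after the initial table of normal forms take $O(n^{2.72})$.

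**Theorem 3.** For $d=2$ we have $|\Lambda(I)|=O(n\log n)$ and $|\mathcal U(I)|=O(n^{3/2}\log n)$. The first bound is attained by generic points.

The previous bounds were $O(n^{4/3})$ and $O(n^{11/6})$.

**Theorem 4.** Let $\mathbb F$ be infinite, $m\ge1$ and $d>2m+2$. For every large $n$ there is an ideal $I$ of length $n$ in $d$ variables such that both $|\Lambda(I)|$ and $|\mathcal U(I)|$ are
$$\Omega\big(n^{5m(d-2m-2)/(4m+3)}\big).$$
For $m=\lfloor\sqrt d\rfloor$ the exponent is $\frac54d-O(\sqrt d)$.

Theorem 2 has exactly the input and output of [2, Theorem 4.2]. Theorem 1 outputs a different universal Gröbner basis, and Theorem 4 shows that this is necessary. Indeed, for $m=7$ and $d\ge148$ its exponent exceeds $d+1$, so $\mathcal U(I)$ cannot even be listed in time $\tilde O(n^{d+1})$. Theorem 4 also shows that generic points are far from having the largest Gröbner fan when $d$ is large.

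The running-time exponents, rounded up, are as follows.

| | $d=2$ | $d=3$ | $d=4$ | large $d$ |
|---|---|---|---|---|
| $\mathcal U(I)$, by [2] | 5 | 7 | 9 | $2d+1$ |
| $\mathcal U(I)$, benchmark above | 3.72 | 5.38 | 7.18 | $2d-1.62+o(1)$ |
| $\mathcal U(I)$, Theorem 2 | 3 | 4.80 | 6.63 | $2d-2+o(1)$ |
| a universal basis, Theorem 1 | 3 | 4 | 5 | $d+1$ |

Two gaps remain open: the factor $n$ in Theorem 1, and the gap between the exponents $5d/4$ and $2d$ for $\mathcal U(I)$.

## 2. Preliminaries

A *staircase* is a finite down-set of $\mathbb N^d$. Its *corners* are the minimal elements of its complement. Put
$$U=\Big\{u\in\mathbb N^d:\prod_i(u_i+1)\le n+1\Big\},\qquad N=|U|=O(n(\log n)^{d-1}).$$
The set $U$ contains every staircase of size at most $n+1$. Hence it contains every staircase of size $n$ together with its corners.

We identify $u\in U$ with the class of $x^u$ in $\mathbb F[x]/I$ when speaking of linear independence, and write $\langle T\rangle$ for the span of $T\subseteq U$. A *relation on $T$* is a polynomial of $I$ supported on $T$.

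Call $w\in\mathbb R^d_{>0}$ *generic* if the numbers $w\cdot u$, $u\in U$, are distinct. Every monomial order agrees on $U$ with some generic $w$. Its initial staircase $\lambda(w)$ is given by
$$u\in\lambda(w)\iff u\notin\langle\{v\in U:w\cdot v<w\cdot u\}\rangle\qquad(u\in U).\tag{1}$$
Its reduced Gröbner basis consists of the polynomials $x^u-[x^u]_\lambda$, where $u$ runs over the corners of $\lambda=\lambda(w)$ and $[\,\cdot\,]_\lambda$ is the normal form.

We use the following published results.

**(A)** [2, Proposition 4.1], after [10]. The normal forms of all $x^u$, $u\in U$, with respect to the input basis can be computed in $O(n^3(\log n)^{d-1})$ operations. Both of our algorithms start with this table.

**(B)** [2, Theorem 2.4, Corollary 2.5 and its proof]. The map $\lambda\mapsto\sum\lambda$ is a bijection from $\Lambda(I)$ to the vertices of $\mathcal S(I)=\operatorname{conv}\{\sum\lambda:\lambda\in\Lambda(I)\}+\mathbb R^d_{\ge0}$. A generic $w$ is minimized at $\sum\lambda(w)$. Moreover $|\Lambda(I)|=O(n^{2d-4+4/(d+1)})$, and a staircase of size $n$ has $O(n^{1-1/d})$ corners.

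**(C)** Chazelle's hierarchical cuttings [3]. There is a constant $\rho>1$ such that, for any set of at most $N$ hyperplanes in $\mathbb R^d$, one can construct in time $O(N^d)$ a tree of depth $\lceil\log_\rho N\rceil$ with these properties:

- The nodes are closed, possibly unbounded, $d$-dimensional simplices, and the root is $\mathbb R^d$.
- Each internal node is subdivided by its $O(1)$ children.
- Level $i$ has $O(\rho^{id})$ nodes, and the interior of each meets at most $N\rho^{-i}$ of the hyperplanes.

**(D)** Andrews [1]. For fixed $k\ge2$, a lattice polytope in $[0,R]^k$ has $O(R^{k(k-1)/(k+1)})$ vertices. Lower-dimensional polytopes are covered by taking pyramids over them.

**(E)** Dey [7]. Consider a matroid of rank $n$ on $N$ elements, with weights that are affine functions of one parameter, in general position. The minimum-weight basis undergoes $O(Nn^{1/3})$ single-element exchanges as the parameter runs over $\mathbb R$.

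**(F)** For fixed $k$, an arrangement of $M$ hyperplanes in $\mathbb R^k$, with its incidences and an interior point of every chamber, can be constructed in time $\tilde O(M^k)$ [8]. Echelon forms and inverses of matrices of size at most $s\times s$ cost $O(s^\omega)$ operations [12].

## 3. Proof of Theorem 1

The algorithm of [2] enumerates the orderings of $U$ by weight, and there are about $N^{2d-2}$ of them. Condition (1), however, depends only on the part of $U$ lying in a half-space, and there are only $O(N^d)$ such parts. We find a relation for each half-space, and share the linear algebra between half-spaces through a cutting.

### The tree

Apply (C) to the distinct hyperplanes $h_u=\{p\in\mathbb R^d:p\cdot u=1\}$, $u\in U\setminus\{0\}$. For a node $\Delta$ define
$$C(\Delta)=\{u\in U\setminus\{0\}:\dim(h_u\cap\Delta)=d-1\},$$
$$L(\Delta)=\{u\in U\setminus C(\Delta):p\cdot u<1\text{ on the interior of }\Delta\}.$$
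If $u\in C(\Delta)$, then $h_u$ meets the interior of $\Delta$ or contains one of its $O(1)$ facets. So $|C(\Delta)|=O(N\rho^{-i})$ on level $i$, and $|C(\Delta)|=O(1)$ at the leaves. For a child $\Delta'$ of $\Delta$,
$$C(\Delta')\subseteq C(\Delta),\qquad L(\Delta')=L(\Delta)\cup D\quad\text{for some }D\subseteq C(\Delta)\setminus C(\Delta').$$
The sets $C(\Delta')$ and $D$ are found in time $O(|C(\Delta)|)$.

**Lemma 5.** Let $w$ be generic, $u\in U\setminus\{0\}$ and $p=w/(w\cdot u)$. In time $O(\log N)$ one can find a leaf $\Delta$ with $u\in C(\Delta)$ and
$$\{v\in U:w\cdot v<w\cdot u\}=L(\Delta)\cup T_0,\qquad T_0=\{v\in C(\Delta):p\cdot v<1\}.$$

*Proof.* We descend from the root, maintaining $p\in\Delta$ and $u\in C(\Delta)$. This is possible because a small neighbourhood of $p$ in the convex set $h_u\cap\Delta$ has dimension $d-1$ and is covered by the children that contain $p$. One of these children meets $h_u$ in dimension $d-1$.

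At the leaf, let $v\notin C(\Delta)$. The function $q\mapsto q\cdot v-1$ has constant sign on the interior of $\Delta$. It is nonzero at $p$, since $v\ne u$ and $w$ is generic. Hence $v\in L(\Delta)$ if and only if $p\cdot v<1$. ∎

### The linear algebra

At each node, with $C=C(\Delta)$ and $L=L(\Delta)$, we store:

- a subset $B\subseteq L$ that is a basis of $\langle L\rangle$;
- a matrix $K$ whose rows form a basis of the relations on $B\cup C$.

Since $B$ is independent, such a relation is determined by its coefficients on $C$. So $K$ has at most $|C|$ rows and at most $n+|C|$ columns. At the root, $B=\{0\}$ and $K$ is supplied by (A).

The data of a child $\Delta'$ are obtained by two eliminations.

1. Compute the relations in the row space of $K$ whose coefficients on $C\setminus D$ vanish. Their restrictions to $D$ are exactly the dependencies of $D$ modulo $\langle B\rangle$. The non-pivot columns of an echelon form of these restrictions form a maximal subset $D_0\subseteq D$ independent modulo $\langle B\rangle$. Put $B'=B\cup D_0$.
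2. Compute a basis of the relations in the row space of $K$ whose coefficients on $C\setminus(C(\Delta')\cup D_0)$ vanish. This is $K'$.

Gaussian elimination does this in $O(|C|^2(n+|C|))$ operations. The total over the tree is
$$O\Big(\sum_{i\le\lceil\log_\rho N\rceil}\rho^{id}\,(N\rho^{-i})^2\,(n+N\rho^{-i})\Big).$$
This is $O(nN^d)$ for $d\ge3$, and $O(nN^2\log N+N^3)$ for $d=2$. In both cases it is $\tilde O(n^{d+1})$.

### The output

At each leaf, consider all pairs $(T,u)$ with $T\subseteq C$ and $u\in C\setminus T$ such that $B\cup T$ is independent and $u\in\langle B\cup T\rangle$. For each pair, output the unique relation
$$x^u-\sum_{v\in B\cup T}c_vx^v .$$
A leaf has $O(1)$ pairs, and each relation is obtained from $K$ in $O(n)$ operations. The output $G$ therefore has $O(N^d)$ elements with at most $n+1$ terms each, and costs $O(nN^d)$ operations.

To see that $G$ is universal, take a monomial order, a generic $w$ that agrees with it on $U$, and a corner $u$ of $\lambda(w)$. Take $\Delta$ and $T_0$ from Lemma 5. Choose $T\subseteq T_0$ so that $B\cup T$ is a basis of $\langle L\cup T_0\rangle$. By (1), $u\in\langle B\cup T\rangle$. Thus $G$ contains the relation for $(T,u)$, and its leading monomial is $x^u$. The corners generate the initial ideal, so $G$ is a Gröbner basis for this order.

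### The lower bound

Over an infinite field, choose $n$ points such that every $n$-subset of $U$ is independent modulo their vanishing ideal. This is possible because it asks for finitely many nonzero determinant polynomials not to vanish.

Let $\mu$ be a corner cut of size $n+1$. Then $\mu\subseteq U$, and $\mu$ consists of the $n+1$ smallest exponents for some monomial order. The first $n$ of them are standard, so the last one, $u$, gives the smallest monomial of the initial ideal. Every universal Gröbner basis thus has an element with leading monomial $x^u$ for this order. Its support is a dependent subset of $\mu$, and so equals $\mu$.

By [15] there are $\Omega(n^{d-1}\log n)$ sets $\mu$. They force distinct elements with $n+1$ terms each. This proves Theorem 1. ∎

We need the following by-product later.

**Lemma 6.** Given the table (A), after $O(N^d+N^\omega)$ operations one can decide whether $u\in\lambda(w)$ in time $O(\log N)$, for any $u\in U$ and generic $w$.

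*Proof.* Run the construction above, keeping at each node only the columns of $K$ indexed by $C$. Their row space is the space of dependencies of $C$ modulo $\langle L\rangle$, and these columns suffice for both eliminations. By (F), the cost is $O(\sum_i\rho^{id}(N\rho^{-i})^\omega)=O(N^d+N^\omega)$.

We always have $0\in\lambda(w)$. For $u\ne0$, Lemma 5 and (1) reduce the query to deciding whether $u\in\langle L\cup T_0\rangle$. This is read from the constant-size matrix at the leaf. ∎

## 4. Crossing walls

The hyperplanes $(u-u')^\perp$, for distinct $u,u'\in U$, cut $\mathbb R^d_{>0}$ into chambers. The staircase $\lambda(w)$ is constant on each chamber.

**Lemma 7.** Let $w,w'$ lie in chambers that share a facet in $v^\perp$, where $v$ is a primitive integer vector and $w\cdot v>0>w'\cdot v$. Put $\lambda=\lambda(w)$ and $\mu=\lambda(w')$. There is a bijection $\lambda\setminus\mu\to\mu\setminus\lambda$ of the form $u\mapsto u+k_uv$, with integers $k_u\ge1$.

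*Proof.* Partition $U$ by the lines parallel to $v$. Each class is an interval in both orderings of $U$, and the classes occur in the same order. The weight $w$ lists each class in the direction $v$, and $w'$ lists it in reverse.

By (1), for each class $Z$, both $\lambda\cap Z$ and $\mu\cap Z$ are bases of the span of $Z$ modulo the earlier classes. The first is the greedy basis in the direction $v$. So every initial segment of $Z$ in this direction contains at least as many elements of $\lambda$ as of $\mu$, with equality for $Z$ itself. The same then holds for $\lambda\setminus\mu$ and $\mu\setminus\lambda$. Match their elements in order. ∎

### Proof of Theorem 3

Let $w=(1,t)$, with $t$ increasing from $0$ to $\infty$. The staircase can change only at reduced fractions $t=a/b$. There, by Lemma 7, its elements move by positive multiples of $(a,-b)$. Hence
$$\Pi(\lambda)=\prod_{u\in\lambda}(u_1+1)\in[1,n^n]$$
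never decreases.

There are at most $n(1+\ln n)$ fractions with $ab<n$. Suppose the staircase changes at a fraction with $ab\ge n$, and let $u$ be an element that moves. Then $u_2\ge b$, so
$$u_1+1\le \frac n{u_2+1}\le\frac n{b+1}<a .$$
The move increases $u_1$ by at least $a$, so it at least doubles $\Pi$. This can happen at most $n\log_2n$ times. Therefore
$$|\Lambda(I)|\le1+n(1+\ln n)+n\log_2n .$$
Each reduced basis has $O(\sqrt n)$ elements, which gives the bound on $|\mathcal U(I)|$. Generic points attain the order $n\log n$ by [14, 5]. ∎

### The flip graph

The *flip graph* has vertex set $\Lambda(I)$. It joins distinct staircases $\lambda,\mu$ that occur on adjacent chambers, by an edge of *weight* $|\lambda\setminus\mu|$. It is connected. Let $F=|\Lambda(I)|$, and let $E$ be the total weight of its edges.

**Lemma 8.** For $d\ge3$, $E=O(n^{2d-4+4/d})$. For $d=2$, $E=\tilde O(n^{4/3})$.

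*Proof.* Let $d\ge3$ and $P=\operatorname{conv}\{2\sum\lambda:\lambda\in\Lambda(I)\}\subseteq[0,2n^2]^d$. If $\lambda,\mu$ are adjacent, then by (B) the corresponding two vertices of $P$ both minimize all weights in a $(d-1)$-dimensional cone. So they span an edge of $P$. By Lemma 7, this edge has $2\sum_uk_u-1\ge|\lambda\setminus\mu|$ interior lattice points. Thus $E$ is at most the number of lattice points interior to edges of $P$.

Let $z$ be such a point, and choose a coordinate $x_i$ that is not constant on its edge. Then $z$ is a vertex of the slice $P\cap\{x_i=z_i\}$. Hence it is a vertex of the convex hull of the lattice points in that slice. There are $O(n^2)$ slices. By (D) with $k=d-1$, each contributes $O(n^{2(d-1)(d-2)/d})$ points. The exponents add up to $2d-4+4/d$.

For $d=2$, fix one weight $(1,t)$ in each chamber. Perturb the functions $u_1+tu_2$ into general position without changing their order at the chosen values of $t$. Passing from $\lambda$ to $\mu$ requires at least $|\lambda\setminus\mu|$ exchanges, so (E) gives $E=O(Nn^{1/3})$. ∎

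## 5. Proof of Theorem 2

We first find all the staircases without computing any Gröbner basis. Knowing them in advance lets us batch the changes of basis.

### Step 1: the staircases

Construct the chambers of Section 4 in the chart $w_1=1$. By (F) this takes $\tilde O(N^{2d-2})$ operations. Traverse their adjacency graph, crossing every facet at least once and $O(1)$ times. Maintain the current staircase and its sum.

Let $\pi_v$ be the number of pairs in $U$ whose difference is parallel to $v$. By Lemma 7, only members of these pairs can enter or leave the staircase when we cross $v^\perp$. So a crossing needs $O(\pi_v)$ queries to Lemma 6. Each hyperplane contains $O(N^{2d-4})$ facets, and $\sum_v\pi_v\le N^2$. All crossings together cost $\tilde O(N^{2d-2})$.

By (B), the sum identifies the staircase, so each staircase needs to be stored only once. This costs $O(FN)=\tilde O(n^{2d-2})$, by (B) and Theorem 3. Given the table (A), we therefore obtain $\Lambda(I)$, $\mathcal S(I)$ and the flip graph in $\tilde O(n^{2d-2}+n^\omega)$ operations.

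### Step 2: the reduced bases

We may assume $F\ge2$. Walk around a spanning tree of the flip graph, starting at the input staircase. This gives a sequence $\lambda_0,\dots,\lambda_\ell$ that contains all initial staircases, with $\ell<2F$ and total weight at most $2E$.

Let $\kappa=O(n^{1-1/d})$ bound the number of corners of a staircase of size $n$. For an interval of indices $J=[a,b]$, put
$$e(J)=\sum_{a<i\le b}|\lambda_i\setminus\lambda_{i-1}|,$$
and let $W(J)$ be the union of the staircases $\lambda_i$, $i\in J$, and their corners.

At most $2e(J)$ exponents enter or leave the staircase during $J$. Whether $u$ is a corner depends only on which of $u,u-e_1,\dots,u-e_d$ belong to the staircase. Hence
$$|W(J)\setminus\lambda_a|\le\kappa+2(d+1)e(J).\tag{2}$$

We process $J$ recursively, given the normal forms with respect to $\lambda_a$ of all exponents in $W(J)\setminus\lambda_a$. For $J=[0,\ell]$ these come from (A). If $a=b$, they give the reduced basis for $\lambda_a$, which we output.

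Otherwise, split $J$ into halves $[a,c-1]$ and $[c,b]$. The data for the left half are part of the given data. For the right half, we change basis from $\lambda_a$ to $\lambda_c$. Write $e=e(J)\ge1$ and $k=|\lambda_c\setminus\lambda_a|\le\min(e,n)$.

The coefficients on $\lambda_a\setminus\lambda_c$ of the normal forms of $\lambda_c\setminus\lambda_a$ form an invertible $k\times k$ matrix. Its inverse lets us express $\lambda_a\setminus\lambda_c$ in the basis $\lambda_c$. We substitute these expressions into the other normal forms. By (2), this is a product of an $O(\kappa+e)\times k$ matrix with a $k\times n$ matrix. Using $k\times k$ blocks, the whole step, including copying, costs
$$O\big((\kappa+e)\,n\min(e,n)^{\omega-2}\big)=O\big(\kappa n\,e^{\omega-2}+e\,n^{\omega-1}\big).$$

Each of the $O(\log n)$ levels of the recursion has at most $2F$ intervals, and their values $e(J)$ sum to at most $2E$. By concavity of $e\mapsto e^{\omega-2}$, the total cost is
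$$\tilde O\big(\kappa n\,F^{3-\omega}E^{\omega-2}+E\,n^{\omega-1}\big).\tag{3}$$

An element of a reduced basis is determined by its leading exponent and its support, so repetitions can be removed by sorting. Writing and sorting the output costs $\tilde O(F\kappa n)$. This is within (3), because $E\ge F-1$.

### The exponents

For $d\ge3$, by (B) and Lemma 8, the first term of (3) has exponent
$$2-\frac1d+2d-4+\frac4{d+1}+\frac{4(\omega-2)}{d(d+1)}=\gamma_d .$$
The second has exponent $2d-5+\omega+4/d$. This is smaller than $\gamma_d$, because the difference is
$$0.62-\frac{d+3.48}{d(d+1)}\ge0.08 .$$
Step 1 and the table (A) are also within the bound.

For $d=2$ we have $F=\tilde O(n)$ and $E=\tilde O(n^{4/3})$. The two exponents in (3) are $\frac52+\frac{\omega-2}3$ and $\omega+\frac13$, both below $2.72$. The table (A) costs $\tilde O(n^3)$. ∎

## 6. Proof of Theorem 4

We build a module over $\mathbb F[x]$ whose initial module changes very often as the weight of $x$ varies. We then embed many independent copies of it in one ideal.

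The realization lemma below is an elementary analogue of Deodhar's distinguished subexpressions [6]. The idea of moving basis elements along many concave chains comes from Eppstein's lower bound for parametric matroids [9].

### 6.1 Every legal schedule is realizable

Let $W=(\mathbb F[x]/(x^h))^r$, with basis vectors $e_a$. We call the indices $a$ *columns*. Fix distinct real numbers $s_a$. At *time* $t>0$, the term $x^ie_a$ has weight $it+s_a$. A time is *critical* if two terms have equal weight. There are finitely many critical times.

For a submodule $M\subseteq W$, let $\operatorname{in}_tM$ be the span of the highest-weight parts of its elements. It is a submodule of the same dimension as $M$.

A *shape* is a vector $\delta\in\{0,\dots,h-1\}^r$. We picture it as the set of *occupied* terms $x^ie_a$ with $i<\delta_a$. Let $M_\delta$ be the submodule generated by the terms $x^{\delta_a}e_a$.

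A *move* $a\to b$ at time $\theta$ vacates $x^{\delta_a-1}e_a$ and occupies $x^{\delta_b}e_b$. It is *legal* if these two terms have equal weight at time $\theta$ and $\delta_a-1>\delta_b$. A *schedule* consists of an initial shape and finitely many legal moves, where simultaneous moves use disjoint pairs of columns. It determines a shape $\delta(t)$ at each noncritical time.

**Lemma 9.** For every schedule there is a submodule $M$ with $\operatorname{in}_tM=M_{\delta(t)}$ at all noncritical times $t>0$.

*Proof.* Start with the monomial submodule of the initial shape, and treat all critical times $\theta$ in increasing order. Suppose $M$ is correct before $\theta$, and let $\delta$ be the shape just before $\theta$.

Let $\Gamma$ be the group of module automorphisms of $W$ that preserve the grading by weight at time $\theta$ and are the identity modulo $x$. An element of $\Gamma$ adds to each term only terms of the same $\theta$-weight and higher $x$-degree. Such terms have smaller weight at every time $t<\theta$. So applying an element of $\Gamma$ to $M$ does not change $\operatorname{in}_tM$ for any $t<\theta$.

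For each $a$, take an element of $M$ whose leading term just before $\theta$ is $x^{\delta_a}e_a$. Its highest-weight part at time $\theta$ is $x^{\delta_a}e_a$ plus terms of higher $x$-degree. These parts can therefore be written as $x^{\delta_a}\psi(e_a)$ for one $\psi\in\Gamma$. Thus $\psi(M_\delta)\subseteq\operatorname{in}_\theta M$, and equality holds by dimension.

Define $\varphi\in\Gamma$ by
$$\varphi(e_b)=e_b+x^{\delta_a-1-\delta_b}e_a$$
for each move $a\to b$ scheduled at $\theta$, with all other basis vectors fixed. Replace $M$ by $\varphi\psi^{-1}(M)$. Now $\operatorname{in}_\theta M=\varphi(M_\delta)$. For each move $a\to b$, this module contains
$$g=x^{\delta_b}e_b+x^{\delta_a-1}e_a\qquad\text{and}\qquad xg-x^{\delta_a}e_a=x^{\delta_b+1}e_b .$$
It also contains $x^{\delta_c}e_c$ for every column $c$ not used by a move.

Just after $\theta$, the leading term of $g$ is $x^{\delta_a-1}e_a$. For such $t$ we get $\operatorname{in}_tM=\operatorname{in}_t(\operatorname{in}_\theta M)\supseteq M_{\delta(t)}$, with equality by dimension. So $M$ is correct until the next critical time. ∎

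### 6.2 A long schedule

**Lemma 10.** For every integer $X\ge2$ there are $h=O(X)$ and $r=O(X^3)$ with the following property. Index the columns by any $r$ consecutive positive integers $\nu$, and put
$$s_\nu=\nu\quad(\nu\text{ even}),\qquad s_\nu=(1+\varepsilon)\nu\quad(\nu\text{ odd}).\tag{4}$$
For all sufficiently small $\varepsilon>0$, there is a schedule with $\Omega(X^5)$ distinct shapes.

*Proof.* We first construct a schedule for $\varepsilon=0$. Put
$$Q=\frac{X(X+1)}2,\qquad R=2Q(X+1),\qquad q_i=Q-\frac{i(i-1)}2 .$$
Then $q_i=q_{i+1}+i$. Also $0\le q_i\le Q$ for $-X\le i\le X+1$, and $q_{-X}=q_{X+1}=0$.

*The occupied cells.* Consider cells $(i,j)$ with row $i\in\mathbb Z$ and column $j\in\mathbb Z+\frac12$, $|j|<R$. There are $r=2R$ columns. The *height* of $(i,j)$ at time $t$ is $it+j$.

Let $k$ be an integer with $Q\le k<2Q$, and let $k<t<k+1$. Call row $i$ *frozen* if $|i|\le X$ and $i\equiv k\pmod 2$. Declare $(i,j)$ occupied when

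- row $i$ is not frozen and $it+j<0$; or
- row $i$ is frozen and $ik+j<q_{i+1}$, equivalently $i(k+1)+j<q_i$.

In a frozen row, the condition says that the height is less than $q_{i+1}+i(t-k)$. This number lies between $q_{i+1}$ and $q_i$, hence in $[0,Q]$. So every cell of negative height is occupied, and every occupied cell has height less than $Q$. Since $t>Q$, if $(i,j)$ is occupied then so is $(i-1,j)$.

Put $H=2X+3$ and $h=2H+1$. Rows $i\le-H$ are always occupied, and rows $i\ge H$ never are. For $|i|\le H$, identify $(i,j)$ with $x^{i+H}e_\nu$, where $\nu-j$ is the constant that matches the two indexings of the columns. The occupied cells then form a shape. For $\varepsilon=0$, weight and height differ by a function of $t$ alone.

*Changes at noninteger times.* Frozen rows do not change, and row $i$ is frozen exactly when row $-i$ is. In the other rows, a cell $(i,j)$ with $i>0$ is vacated when its height reaches $0$. At the same moment $(-i,-j)$, also of height $0$, becomes occupied. These are all the changes.

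*Changes at an integer time $k$ with $Q<k<2Q$.* No cell has height $0$ at time $k$. The occupied cells of positive height just before $k$ are those with
$$i\not\equiv k\pmod 2,\qquad -X<i\le X,\qquad 0<ik+j<q_i .$$
Just after $k$, they are those with
$$i\equiv k\pmod 2,\qquad -X\le i<X,\qquad 0<ik+j<q_{i+1}.$$
These inequalities already imply $|j|<R$. The map $(i,j)\mapsto(i-1,j+k)$ is a height-preserving bijection from the first set to the second. Call these moves *hops*. The number of hops at time $k$ is the sum of $q_i$ over one parity class in $-X<i\le X$, which is $\Omega(X^3)$.

*Legality.* In both cases, the cells that change at a given time have heights in $[0,Q)$. Since $t>Q$, they lie in distinct columns. Each move goes to a lower row at the same height. We therefore have a schedule.

*Perturbation.* Now take $\varepsilon>0$ small, and make each move at the new time at which its two terms have equal weight. Moves that had different times keep their order. Moves that were simultaneous use disjoint columns, so they are legal in any order.

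For odd $k$, a hop from column $\nu$ now takes place at time
$$s_{\nu+k}-s_\nu=\begin{cases}k+\varepsilon(\nu+k)&\text{if }\nu\text{ is even},\\ k-\varepsilon\nu&\text{if }\nu\text{ is odd}.\end{cases}$$
These times are pairwise distinct. There are $\Omega(X^2)$ odd values of $k$, so there are $\Omega(X^5)$ distinct move times. Every move decreases the sum of the $x$-degrees of the occupied terms, so no shape recurs. ∎

### 6.3 Embedding in an ideal

Put $c=d-2m-2$. We use the $d$ variables $x_1,\dots,x_c$, $y_0,\dots,y_{2m}$ and $z$. Let $S$ be the polynomial ring in all of them except $z$.

*Encoding the columns.* Take $h$ and $r$ from Lemma 10. Split $\{1,\dots,cr\}$ into $c$ blocks $J_1,\dots,J_c$ of $r$ consecutive integers, and choose one $\varepsilon$ that works for all blocks. Let $b$ be the least integer with $b^m>cr$, and put $D=mb$. Write $\nu=\sum_{k=1}^m\nu_kb^{k-1}$ in base $b$, and define
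$$Y_\nu=y_0^{D-\sum_k\nu_k}\cdot\begin{cases}\prod_{k=1}^m y_k^{\nu_k}&\text{if }\nu\text{ is even},\\[2pt] \prod_{k=1}^m y_{m+k}^{\nu_k}&\text{if }\nu\text{ is odd}.\end{cases}$$
These are distinct monomials of degree $D$, and none is a power of $y_0$. Give $y_0$ the weight $1$. For $1\le k\le m$, give $y_k$ the weight $1+b^{k-1}$ and $y_{m+k}$ the weight $1+(1+\varepsilon)b^{k-1}$. Then $Y_\nu$ has weight $D+s_\nu$, with $s_\nu$ as in (4).

*The ideal.* Let $\Sigma$ be the set of all divisors of the monomials $x_l^{h-1}Y_\nu$, for $1\le l\le c$ and $\nu\in J_l$. Then
$$|\Sigma|\le ch\cdot2b^m(D+1)=O(X^{4+3/m}).$$
Given a large $n$, choose $X=\Theta(n^{m/(4m+3)})$ so that $|\Sigma|\le n$. Let $I_0\subset S$ be the ideal spanned by the monomials outside $\Sigma$.

In $S/I_0$, let $W_l$ be the span of the monomials $x_l^iY_\nu$ with $0\le i<h$ and $\nu\in J_l$. Every variable other than $x_l$ annihilates $W_l$. As an $\mathbb F[x_l]$-module, $W_l$ is the module $W$ of Section 6.1. So every $\mathbb F[x_l]$-submodule of $W_l$ is an ideal of $S/I_0$.

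Let $M_l\subseteq W_l$ be the submodule given by Lemmas 9 and 10. Let $I_1\subset S$ be the preimage of $M_1\oplus\dots\oplus M_c$. Its length is at most $n$. Adding further consecutive powers of $y_0$ to $\Sigma$ does not affect the modules $W_l$, so we can make the length exactly $n$.

*Counting staircases.* Keep the weights of the $y_k$ fixed. Give each $x_l$ any noncritical weight $t_l>0$, and refine these weights to a monomial order. As a vector space, $I_1$ is the direct sum of $I_0,M_1,\dots,M_c$, and these summands involve disjoint sets of monomials. Its initial ideal is therefore
$$I_0\oplus\operatorname{in}_{t_1}M_1\oplus\dots\oplus\operatorname{in}_{t_c}M_c .$$
The $t_l$ can be chosen independently. Hence
$$|\Lambda(I_1)|=\Omega(X^{5c})=\Omega\big(n^{5mc/(4m+3)}\big).$$

*Counting polynomials.* Since $\mathbb F$ is infinite, there is $g\in S$ whose class modulo $I_1$ has all coordinates nonzero in each of the finitely many bases $\lambda\in\Lambda(I_1)$. Put $I=(I_1,z-g)\subset S[z]$. This ideal has length $n$.

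Extend a monomial order on $S$ with staircase $\lambda$ by comparing $z$-degrees first. The staircase of $I$ is still $\lambda$. Its reduced basis contains $z-[g]_\lambda$, whose monomials are $z$ and all $x^u$, $u\in\lambda$. These polynomials have distinct supports for distinct $\lambda$. So both $|\Lambda(I)|$ and $|\mathcal U(I)|$ are at least $|\Lambda(I_1)|$, which proves Theorem 4. ∎
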